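# Measuring the Higgs boson–gluon coupling without a gluon-jet model at $e^+e^-$ colliders

Claude

*Autonomous unpublished manuscript*

**Abstract.** Projections for the Higgs boson–gluon coupling $\kappa_g$ at lepton colliders take the acceptance of a neural network for gluon jets from an event generator. We show that this input can be dropped if the backgrounds are calibrated and the two gluon jets are tagged independently. For any jet tagger we derive the best precision possible when the gluon-jet distribution is completely unknown, and we give a sharp bound on the statistical cost. For $e^+e^-\to\nu\bar\nu H$ with $H\to b\bar b,c\bar c,s\bar s,gg$ at 20 ab$^{-1}$, published tagging rates give a statistical uncertainty $\delta\kappa_g\le0.22\%$ with no gluon template. The best published value in this benchmark is $0.23\%$, and it requires the gluon simulation to be exact. Under that requirement the same tagging rates give $0.19\%$. We also compute the sensitivity to jet correlations and to the quark-jet calibration.

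## I. Introduction

In the Standard Model (SM) the Higgs boson couples to gluons only through loops. New colored particles can therefore change the effective coupling, whose ratio to the SM value is called $\kappa_g$. An electron–positron Higgs factory can measure it directly from the decay $H\to gg$.

The precision depends on how well gluon jets are recognized. For $ZH$ production with $Z\to\ell^+\ell^-$ at 5 ab$^{-1}$, the jet energy profile gives $\delta\kappa_g\simeq1.6\%$ [1]. Li, Li, Wang and Wang [2] lowered this to $1.26\%$ with a convolutional neural network (CNN), compared with $1.94\%$ for conventional cuts.

Particle-level networks have since gone further [3–7]. For the $\nu\bar\nu H$ channel with the four dijet decay modes, Ref. [5] obtains $0.46\%$ on the rate, or $\delta\kappa_g=0.23\%$, at 20 ab$^{-1}$. Ref. [6] finds the same value with a second method. Ref. [7] includes further backgrounds. Its lepton-channel results scale to $\delta\kappa_g\simeq0.83\%$ at 5 ab$^{-1}$, where the counting limit is $0.66\%$. Little statistical gain remains in that channel.

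All of these projections rely on a simulated gluon acceptance. The main selection of Ref. [6] keeps $52.56\%$ of the signal, and a relative error of $0.5\%$ on this number equals its whole statistical error. Generators differ by more than that. With identical cuts, Ref. [2] finds $1.94\%$ for PYTHIA and $1.82\%$ for HERWIG. Its uncertainty is $\sqrt{N_S+N_B}/2N_S$ in terms of the selected yields, so at least one yield must differ by about $4\%$. Quark jets can be calibrated at the $Z$ pole, but the $Z$ boson does not decay to two gluons. Ref. [3] lists gluon-jet calibration as an open question.

Efficiencies have long been taken from data in other settings. The double-tag measurement of $R_b$ at LEP and SLD [8] is the direct ancestor of our method. Jet topics and simplex demixing extract jet distributions from mixed samples [9]. Mixtures with conditionally independent features were studied by Hall and Zhou [10], and Hirose, Narahara and Kanamori [11] recently gave moment estimators of the mixing proportion.

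In this paper we let the two jets of $H\to gg$ calibrate each other. We find the optimal way to do so for an arbitrary tagger and background, bound its cost, and evaluate it with published inputs. No new simulation is used.

Section II reviews event weights, and Sec. III gives the assumptions and inputs. The estimator is constructed in Sec. IV. Section V contains the numerical results, and Sec. VI concludes.

## II. Event weights

Let a tagger put each jet into one of finitely many categories, for example bins of a network output. With the two jets ordered at random, an event is a pair $(x,y)$. The counts $n_{xy}$ are independent Poisson variables with means

$$
\langle n_{xy}\rangle=N_g\,(\mu S_{xy}+B_{xy}),\qquad \sum S=1,\qquad \sum B=r . \tag{1}
$$

Here $N_g$ is the SM number of $H\to gg$ events before tagging, and $r$ is the background-to-signal ratio. As in Ref. [2], the production rate and total width are held fixed, so $\mu=\kappa_g^2$. Uncertainties are evaluated at $\mu=1$.

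A symmetric weight $w_{xy}$ with $\sum Sw=1$ gives the unbiased estimator

$$
\hat\mu=\frac1{N_g}\sum wn-\sum wB ,
$$

for which

$$
\delta\kappa_g=\frac12\sqrt{\frac{V(w)}{N_g}},\qquad V(w)=\sum (S+B)\,w^2 . \tag{2}
$$

A cut on a network score is the special case in which $w$ takes one nonzero value. Then Eq. (2) is the formula of Ref. [2]. The counting limit is $V=1$.

If $S$ is known, the Cauchy–Schwarz inequality shows that the best weight is proportional to the purity [12]:

$$
p_{xy}=\frac{S_{xy}}{S_{xy}+B_{xy}},\qquad V_{\rm fix}=\Big(\sum Sp\Big)^{-1}. \tag{3}
$$

If the templates are wrong by $\Delta S$ and $\Delta B$, the result is shifted by

$$
\Delta\mu=\sum w\,(\Delta S+\Delta B). \tag{4}
$$

This shift does not decrease with luminosity.

## III. Pre-processing

We make two assumptions.

1. The background $B$ is known, as in the cut-based projections of Refs. [2,5–7]. It may contain any processes, with any correlation between the jets.
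2. The two gluon jets are tagged independently, so that $S_{xy}=g_xg_y$. The probabilities $g_x>0$ are **unknown**.

Independent jets are also used in the projections of Ref. [3]. In QCD this is an approximation, and we compute the correction below. The tagger may be trained on any generator, since poor training affects only the statistical error. Any selection applied before tagging must have a known acceptance.

For the numerical work we use the four-mode $\nu\bar\nu H$ benchmark of Ref. [5]. The yields at 240 GeV and 20 ab$^{-1}$ are taken from Table 1 of Ref. [6]. They are $79.4$, $534.2$, $27.0$ and $0.2$ thousand for $gg$, $b\bar b$, $c\bar c$ and $s\bar s$. Thus

$$
N_g=79\,400,\qquad r_b=6.728,\qquad r_c=0.340,\qquad r_s=0.0025 .
$$

The tagging rates come from Table II of Ref. [13], a fast simulation of $Z(\nu\bar\nu)H$ at 250 GeV. We use two of its working points:

- the gluon-versus-$b$ discriminant at $90\%$ gluon efficiency;
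- the $c$-versus-gluon discriminant at $90\%$ charm efficiency.

A jet is called gluon-like ($G$) if it passes the first and fails the second. All other jets are called flavor-like ($F$). Let $e=g_G$ and $t=1-e$, and let $\delta_k$ be the probability that a jet of background $k$ is in $G$.

Whatever the correlation between the two discriminants, $e$ is at least $90\%$ minus the gluon mistag rate of the charm tag. Also $\delta_b$ is at most the published $b$ mistag rate, and $\delta_c\le10\%$. We allow $\delta_s=1$. Table I lists the resulting limits.

| Detector | $g$ tagged as $c$ | $e\ge$ | $\delta_b\le$ | $\delta_c\le$ |
|---|---|---|---|---|
| IDEA | 4.0% | 0.860 | 0.019 | 0.10 |
| IDEA with silicon tracker | 5.2% | 0.848 | 0.021 | 0.10 |
| SiD | 9.3% | 0.807 | 0.026 | 0.10 |

*Table I. Limits on the single-jet rates implied by Ref. [13].*

## IV. Architecture of the estimator

Define $\bar w_x=\sum_y g_yw_{xy}$. By Eq. (4), a change $\Delta g$ with $\sum\Delta g=0$ shifts the result by

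$$
\Delta\mu=2\sum_x\bar w_x\,\Delta g_x+\sum w_{xy}\,\Delta g_x\Delta g_y . \tag{5}
$$

The linear term vanishes for every $\Delta g$ exactly when

$$
\bar w_x=1\quad\text{for all }x. \tag{6}
$$

The following result gives the best weight of this kind and shows that nonlinear estimators do no better.

**Proposition 1.** *The linear system*

$$
\sum_y g_y\,p_{xy}\,(a_x+a_y)=1\quad\text{for all }x \tag{7}
$$

*has a unique solution. Put*

$$
w^*_{xy}=p_{xy}(a_x+a_y),\qquad V_{\rm free}=2\sum_xg_xa_x . \tag{8}
$$

*(i) The weight $w^*$ minimizes $V$ subject to Eq. (6), and $V(w^*)=V_{\rm free}$.*

*(ii) When $g$ is unknown, the Cramér–Rao bound on the variance of $\hat\mu$ is $V_{\rm free}/N_g$. A maximum-likelihood fit of $\mu$ and $g$ attains it at large $N_g$.*

*(iii) Every normalized weight with $V(w)<V_{\rm free}$ depends on the gluon model. Some deformation of $g$ with root-mean-square relative size $\eta$ gives, to first order in $\eta$,*

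$$
|\Delta\mu|\ge\eta\,\frac{V_{\rm free}-V(w)}{2\sigma_a},
$$

*where $\sigma_a$ is the standard deviation of $a$ under $g$.*

*Proof.* The quadratic form $J(a)=\sum Sp\,(a_x+a_y)^2$ is positive definite, because it contains the terms $4g_x^2p_{xx}a_x^2$. Equation (7) is the condition for the unique minimum of $J(a)-4\sum g_xa_x$. It also says that $w^*$ obeys Eq. (6). For any symmetric $w$,

$$
\sum(S+B)\,ww^*=\sum Sw\,(a_x+a_y)=2\sum_xg_xa_x\bar w_x . \tag{9}
$$

If $w$ obeys Eq. (6), the right side is $V_{\rm free}$. Hence $V(w^*)=V_{\rm free}$ and $V(w)=V_{\rm free}+V(w-w^*)$, which proves (i).

For (ii), put $f_x=\sqrt\mu\,g_x$. The means are $N_g(f_xf_y+B_{xy})$, and $\mu=(\sum f_x)^2$. Along the direction $df_x=g_x\epsilon_x$, the derivative of $\mu$ is $2\sum g_x\epsilon_x$ and the Fisher information is $N_gJ(\epsilon)$. By Eq. (7),

$$
2\sum_x g_x\epsilon_x=\sum Sp\,(a_x+a_y)(\epsilon_x+\epsilon_y).
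$$

The Cauchy–Schwarz inequality then gives the bound

$$
\max_\epsilon\frac{(2\sum g_x\epsilon_x)^2}{N_gJ(\epsilon)}=\frac{J(a)}{N_g}=\frac{V_{\rm free}}{N_g}.
$$

The map from $f>0$ to the means is smooth and one-to-one, and the information is nonsingular. The maximum-likelihood estimator is therefore asymptotically efficient [14].

For (iii), combine $V(w-w^*)\ge0$ with Eq. (9) to obtain

$$
V(w)\ge V_{\rm free}+4\,{\rm Cov}_g(a,\bar w).
$$

Take $\Delta g_x=\eta\,g_x(a_x-\langle a\rangle_g)/\sigma_a$. The linear term of Eq. (5) is then $2\eta\,{\rm Cov}_g(a,\bar w)/\sigma_a$, and the claim follows. ∎

A system of the same type as Eq. (7) occurs in estimation with known marginals [15]. An extra event variable with a known signal distribution, such as the recoil mass, is easily included. One uses the full purity in Eq. (8) and its signal average over that variable in Eq. (7).

A useful family of weights obeying Eq. (6) is $w=1-\lambda h_xh_y$, where $\sum g_xh_x=0$. Minimizing over $\lambda$ gives

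$$
V_{\rm free}\le1+r-\frac{\big(\sum B\,h_xh_y\big)^2}{\sum(S+B)\,h_x^2h_y^2}. \tag{10}
$$

With two categories, every weight obeying Eq. (6) has this form. Equation (10) is then an equality for any nonzero $h$.

For two categories there is also a simple explicit estimator. Let $m_{GG}$ and $m_{GF}$ be the background-subtracted counts, with both jet orders included in $m_{GF}$. The double-tag formula [8] is

$$
\hat\mu=\frac{(m_{GG}+m_{GF}/2)^2}{N_g\,m_{GG}} . \tag{11}
$$

It contains no gluon efficiency.

**Proposition 2.** *The estimator (11) is consistent for every $e>0$. For $e\ge1/2$ its large-sample variance is $V/N_g$, where*

$$
V\le1+\frac{t^2+2\sum_kr_k\delta_k}{e^2}. \tag{12}
$$

*This holds for arbitrary correlations between the two background jets.*

*Proof.* The means of $m_{GG}$ and $m_{GF}$ are $\mu N_ge^2$ and $2\mu N_get$. Inserting them in Eq. (11) gives $\mu$. Linearizing about these means gives the weights

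$$
w_{GG}=1-\frac{t^2}{e^2},\qquad w_{GF}=\frac1e,\qquad w_{FF}=0 .
$$

The signal contributes $e^2w_{GG}^2+2et\,w_{GF}^2=1+t^2/e^2$ to $V$.

If background $k$ falls in $GG$ with probability $P_k$, it falls in $GF$ with probability $2(\delta_k-P_k)$. Since $0\le w_{GG}\le1$, its contribution satisfies

$$
r_k\Big[w_{GG}^2P_k+\frac{2(\delta_k-P_k)}{e^2}\Big]\le\frac{2r_k\delta_k}{e^2}.\qquad ∎
$$

The same substitution gives the effect of relaxing assumption 2. Let $\rho$ be the correlation coefficient of the two gluon tags. The $GG$ probability becomes $e^2+\rho et$, and

$$
\hat\mu\to\frac{\mu}{1+\rho\,t/e}. \tag{13}
$$

Thus all dependence on the gluon model enters through one number, $\rho$, multiplied by the small factor $t/e$.

We next ask how much precision can be lost by not knowing $g$. Write $X=V-1$ for the excess over the counting limit.

**Proposition 3.** *Let the background consist of one flavor with independent jets, $B_{xy}=r\,q_xq_y$. If $X_{\rm fix}\le1/3$, then for every tagger*

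$$
X_{\rm free}\le2\sqrt{rX_{\rm fix}}-X_{\rm fix}. \tag{14}
$$

*No smaller function of $r$ and $X_{\rm fix}$ is a valid bound.*

*Proof.* Put $s=\sqrt r$, $\beta_x=sq_x$ and $\alpha_x=\beta_x/(g_x+\beta_x)$. Let $\theta\in(0,1)$ and $\sigma^2$ be the mean and variance of $\alpha$ under $g$, and put $h=\alpha-\theta$. From $\beta(1-\alpha)=g\alpha$ we find

$$
\begin{aligned}
U&\equiv\sum\beta(1-\alpha)^2=\theta(1-\theta)-\sigma^2,\\
M&\equiv\sum\beta h=s(1-\theta)-\theta,\\
Q&\equiv\sum\beta h^2=(1-\theta)M-\sigma^2 .
\end{aligned}
$$

The last line implies $M\ge0$. If $M=0$, then $\sigma=0$ and $q=g$, so both sides of Eq. (14) equal $r$. Suppose $M>0$. The Cauchy–Schwarz inequality gives $M^2\le sQ$, and therefore

$$
\sigma^2\le(1-\theta)M-\frac{M^2}{s}=\frac{\theta M}{s},\qquad
\frac QM\ge\frac Ms\ge\frac{\sigma^2}{\theta}. \tag{15}
$$

We first bound $X_{\rm free}$. Equation (10) reads $r-X_{\rm free}\ge M^4/(\sigma^4+Q^2)$, and

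$$
\sigma^4+Q^2=(1-\theta)^2M^2-2\sigma^2Q .
$$

Using $(1+z)^{-1/2}\ge1-z/2$, we obtain

$$
\sqrt{r-X_{\rm free}}\ge s-\frac{\theta}{1-\theta}+\frac{\sigma^2}{(1-\theta)^3}\,\frac QM . \tag{16}
$$

We next bound $X_{\rm fix}$. The product $\alpha_x\alpha_y/\theta^2$ has mean one under $S$. Any normalized weight therefore satisfies

$$
1=\sum S\,(w-1)\Big(1-\frac{\alpha_x\alpha_y}{\theta^2}\Big)+\sum B\,w\,\frac{(1-\alpha_x)(1-\alpha_y)}{\theta^2}.
$$

Also $V(w)-1=\sum S(w-1)^2+\sum Bw^2$. Applying the Cauchy–Schwarz inequality to the two sums together gives

$$
X_{\rm fix}\ge\frac{\theta^4}{D},
$$

where

$$
D=2\theta^2\sigma^2+\sigma^4+U^2=\theta^2(1-\theta)^2-2\theta\sigma^2\Big(1-2\theta-\frac{\sigma^2}{\theta}\Big).
$$

The function $D$ is convex in $\sigma^2$, which lies in $[0,\theta(1-\theta)]$. Evaluating it at the endpoints gives $D\le\theta^2(1-\theta^2)$. Hence

$$
X_{\rm fix}\ge\frac{\theta^2}{1-\theta^2}, \tag{17}
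$$

and the hypothesis implies $\theta\le1/2$. Using $(1+z)^{-1/2}\ge1-z/2$ again,

$$
\sqrt{X_{\rm fix}}\ge\frac{\theta}{1-\theta}+\frac{\sigma^2}{(1-\theta)^3}\Big(1-2\theta-\frac{\sigma^2}{\theta}\Big). \tag{18}
$$

Add Eqs. (16) and (18). By Eq. (15) and $\theta\le1/2$, the terms with the prefactor $\sigma^2/(1-\theta)^3$ have a nonnegative sum. So

$$
\sqrt{r-X_{\rm free}}+\sqrt{X_{\rm fix}}\ge\sqrt r .
$$

The weight $w=1$ shows that $X_{\rm fix}\le r$. Moving $\sqrt{X_{\rm fix}}$ to the right and squaring gives Eq. (14).

For sharpness, take two categories with $q=(\delta,1-\delta)$ and let $t\to0$. Equations (3) and (10) give $X_{\rm fix}\to r\delta^2$ and $X_{\rm free}\to r(2\delta-\delta^2)$, which saturates Eq. (14). ∎

Some condition on $X_{\rm fix}$ is needed. For $g=(0.01,0.99)$, $q=(0,1)$ and $r=200$, one finds $X_{\rm fix}\simeq40$ and $X_{\rm free}\simeq196$, which violates Eq. (14).

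The square-root behavior extends to several flavors with independent jets. Put $\beta=\sum_k\sqrt{r_k}\,q_k$ and $s=\sum_k\sqrt{r_k}$. Then $B_{xy}\le\beta_x\beta_y$, and both $X_{\rm fix}$ and $X_{\rm free}$ increase with $B$. Equation (16) gives $X_{\rm free}\le2s\theta/(1-\theta)$. Subadditivity of $z/(1+z)$ gives $\theta\le\sum_k\theta_k$, where $\theta_k$ refers to flavor $k$ alone, and Eq. (17) gives $\theta_k\le\sqrt{X_{\rm fix}}$. So whenever better taggers bring the fixed-template measurement to the counting limit, the template-free measurement reaches it too.

## V. Results

The right side of Eq. (12) decreases with $e$ and increases with each $\delta_k$. We may therefore insert the limits of Table I. For IDEA,

$$
V\le1+\frac{0.0196+2\,(0.1278+0.0340+0.0025)}{0.7396}=1.471,
$$

so that

$$
\boxed{\delta\kappa_g\le0.22\%} \tag{19}
$$

with no gluon template. Table II compares the three detectors with the published result.

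| Method | Gluon template | $V$ | $\delta\kappa_g$ |
|---|---|---|---|
| Event-level network [5] | required | 1.63 | 0.23% |
| Eq. (11), IDEA | none | ≤ 1.471 | 0.215% |
| Eq. (11), silicon tracker | none | ≤ 1.527 | 0.219% |
| Eq. (11), SiD | none | ≤ 1.707 | 0.232% |
| Eq. (3), IDEA | required | 1.196 | 0.194% |
| Counting limit | – | 1 | 0.177% |

*Table II. Statistical uncertainties in the four-mode benchmark at 20 ab$^{-1}$. The template-free rows are evaluated from the bound (12).*

Two qualifications apply to the first row. Ref. [5] uses a different detector model, so the table compares complete projections. Also, its $V=(0.46/0.36)^2$ uses the counting limit given in Table 1 of that paper, which agrees with our $N_g$. The text of Ref. [5] quotes smaller yields, but those would put its own $b\bar b$ precision below the counting limit. With the smaller yields, Eq. (19) would read $0.27\%$.

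For the row using Eq. (3), and for the rest of this section, we take the IDEA limits as equalities and the background jets as independent. In the cells $(GG,GF,FF)$,

$$
S=(0.7396,\ 0.2408,\ 0.0196),\qquad B=(0.0083,\ 0.3120,\ 6.750).
$$

Equation (10) gives $V_{\rm free}=1.455$, while the estimator (11) has $V=1.456$. The simple formula is thus essentially optimal for this tag. Giving up the gluon template raises $\delta\kappa_g$ by only $10\%$ relative to Eq. (3).

The larger gain is in the systematic error. Table III gives the derivatives of $\kappa_g$ that follow from Eq. (4), for three weights:

- the cut on two gluon-like jets, $w=(1.352,\,0,\,0)$;
- the fixed-template weight, $w=(1.182,\,0.521,\,0.003)$;
- the template-free weight, $w=(0.973,\,1.163,\,0)$.

| Weight | Statistical | $\partial/\partial\ln t$ | $\partial/\partial\rho$ | $\partial/\partial\ln\delta_b$ | $\partial/\partial\ln\delta_c$ | Example total |
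|---|---|---|---|---|---|---|
| Cut | 0.207% | −0.163 | 0.081 | 0.003 | 0.005 | 1.6% |
| Fixed template | 0.194% | −0.090 | 0.009 | 0.066 | 0.018 | 0.92% |
| Template-free | 0.214% | 0 | −0.081 | 0.145 | 0.035 | 0.29% |

*Table III. Sensitivity of $\kappa_g$ to the gluon model ($t$, $\rho$) and to the quark-jet calibration ($\delta_b$, $\delta_c$).*

The last column is an illustration with assumed errors, added in quadrature. It takes $10\%$ on the gluon loss rate $t$ and $1\%$ on each quark mistag rate. It also takes $\Delta\rho=0.016$, which is a $10\%$ change in the probability of losing both gluon jets. The template-free total is then three to five times smaller than the others. With the remaining errors held fixed, it is the smallest of the three once $t$ is uncertain by more than about $2.3\%$ of itself.

The method does depend more strongly on the $b$ mistag rate. That rate can be measured at the $Z$ pole, but its extrapolation to Higgs decays at the $1\%$ level has yet to be demonstrated. The background normalizations matter little. Changing the $b\bar b$ and $c\bar c$ yields by $0.14\%$ and $0.72\%$, their precisions in Ref. [5], moves $\kappa_g$ by $0.02\%$ and $0.03\%$.

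Finally, consider the lepton channel of Ref. [2]. At 5 ab$^{-1}$, the cross sections of Ref. [7] give $N_g=5700$, and the dijet backgrounds alone give $\delta\kappa_g\simeq0.80\%$. Any further background with ratio $r'$ adds at most $r'/e^2$ to $V$. Keeping every hadronic $H\to WW^*$ and $ZZ^*$ event, with no rejection at all, means $r'=1.29$ and gives $\delta\kappa_g\le1.19\%$.

These two numbers omit the lepton acceptance and the continuum background. They cannot be compared directly with the $1.26\%$ of Ref. [2] or the $0.83\%$ inferred from Ref. [7]. Proposition 1 covers the full background, but evaluating it needs jet-level templates that we do not have. We therefore claim no statistical improvement over analyses that include all backgrounds.

## VI. Conclusions

The Higgs boson–gluon coupling can be measured at $e^+e^-$ colliders without a simulated gluon-jet acceptance, given calibrated backgrounds and a known correlation between the two gluon tags. For independent tags, Eq. (8) gives the best possible precision for any tagger, and every more precise event weight depends on the gluon model. Equation (14) bounds the statistical cost sharply for a single background flavor.

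In the four-mode $\nu\bar\nu H$ benchmark at 20 ab$^{-1}$, published tagging rates give $\delta\kappa_g\le0.22\%$ with no gluon template and $0.19\%$ with one. The best published value is $0.23\%$, obtained with a template. A complete projection still requires the four-jet and continuum backgrounds, a calculation of $\rho$, and a study of the $b$-jet calibration.
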